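# The Bennequin defect and the number of negative bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ito and Kawamuro conjectured that the defect δ of Bennequin's inequality for a link equals the least number n of negative bands in a braided Seifert surface of minimal genus. We determine the exact relation between these invariants: δ ≤ n ≤ 2δ, and every pair of integers in this range occurs. There is a knot with δ = 1 and n = 2. We also construct a transverse knot in the standard contact sphere that attains equality in Bennequin's inequality but is not the closure of a strongly quasipositive braid.

## 1. Introduction

A word in the band generators $\sigma_{i,j}^{\pm1}$ of the $s$-strand braid group determines a *braided surface* $\Sigma$, made of $s$ discs, $p$ positive bands and $q$ negative bands. Bennequin's formula $sl=p-q-s$ [Be] gives

$$q=\tfrac12\bigl(-\chi(\Sigma)-sl(\partial\Sigma)\bigr).\tag{1}$$

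Kawamuro [Kaw] extended Bennequin's surface and formula to planar open books, and this led to the theory of open book foliations [IK1]. A central question in that program is whether negative bands account for the whole gap in Bennequin's inequality $sl\le-\chi$.

A *Seifert surface* is a compact oriented surface in $S^3$ with no closed components. It may be disconnected. It is *minimal* if it maximizes $\chi$ among Seifert surfaces with the same boundary. Write $SL$ for the maximal self-linking number of a link type, and put

$$\delta(\Sigma)=\tfrac12\bigl(-\chi(\Sigma)-SL(\partial\Sigma)\bigr).$$

Let $n(\Sigma)$ be the least number of negative bands in a braided surface isotopic to $\Sigma$. The surface is *quasipositive* if $n(\Sigma)=0$. For a link $L$, let $\delta(L)$ and $n(L)$ be the minima of these numbers over minimal Seifert surfaces. By (1), $\delta\le n$.

Ito and Kawamuro conjectured that every transverse link in $(S^3,\xi_{\rm std})$ has a braid representative bounding a minimal braided surface [IK2, Conjecture 1]. This has two principal consequences.

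* **(I)** $n(L)=\delta(L)$ for every link $L$ [HIK].
* **(II)** A transverse link with $sl=-\chi$ is transversely isotopic to the closure of a strongly quasipositive braid, that is, a word with no negative bands. This is [IK2, Conjecture 2], attributed there to Etnyre, Hedden, Rudolph and Van Horn-Morris, among others.

**Previous results.** The conjecture holds for 3-braids [BM, IK2] and for braids with large fractional Dehn twist coefficient [IK2]. Statement (II) holds for fibered knots [He, EV]. Recently Iida and Suzuki [IS] proved that $\delta=0$ implies $n=0$, solving Problem 1.69 of the K3 list. Their theorem does not treat positive defect, and it does not preserve the transverse isotopy class.

We settle both (I) and (II).

**Theorem A.** *Every Seifert surface satisfies $\delta(\Sigma)\le n(\Sigma)\le2\delta(\Sigma)$. Hence every link satisfies*

$$\delta(L)\le n(L)\le 2\delta(L).$$

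*Conversely, for all integers $0\le d\le m\le 2d$ there is a non-split link with $\delta(L)=d$ and $n(L)=m$.*

**Theorem B.** *There is a knot with $\delta=1$ and $n=2$. Every band word representing it has at least two negative bands.*

**Theorem C.** *There is a transverse knot $T\subset(S^3,\xi_{\rm std})$ with $sl(T)=2g(T)-1$ that does not bound the ribbon of any Legendrian graph. In particular, $T$ is not transversely isotopic to a strongly quasipositive closed braid.*

The Iida–Suzuki theorem is the case $\delta=0$ of Theorem A, and Theorem C shows that it has no transverse version. We do not address the analogous question for the slice–Bennequin inequality.

**Method.** On a convex Seifert surface, each negative region that misses the boundary costs at most one extra negative band. Annular regions can be removed by the method of [IS], which gives the upper bound (§3). The main work is to show that the extra cost can be unavoidable. In §4 we construct a surface with $\delta=1$ and $n=2$ from pages of the trefoil fibration. In §5 we enlarge a given surface to the unique minimal Seifert surface of a link or knot. Theorem C comes from a new Floer-theoretic obstruction (§6). Theorem B comes from a negative region that no bypass can connect to the boundary (§7).

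## 2. Background

We use convex surface theory as in [Gi1, Ho1], including flexibility, edge rounding, folding and bypasses. The tight contact structure on $S^3$ is unique up to isotopy [El]. So instead of isotoping a surface, we may keep it fixed and replace $\xi_{\rm std}$ by any tight structure.

A *convex Seifert surface* has Legendrian boundary, each component of which meets the dividing set $\Gamma$. A *region* is the closure of a component of $\Sigma\setminus\Gamma$, and $\Sigma_\pm$ is the union of the regions of one sign. A region is *interior* if it misses $\partial\Sigma$. A *half-disc* is a disc region meeting $\partial\Sigma$ in one arc. In a tight manifold no interior region is a disc.

**(C1) Legendrian realization** [Kan, Ho1]. Let $G$ be a graph in the interior of a convex surface, transverse to $\Gamma$. If every component of its complement meets $\Gamma$, then $G$ can be made Legendrian without changing $\Gamma$. The twisting of $\xi$ relative to the surface along an edge $e$ is $-\frac12|e\cap\Gamma|$.

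Conversely, suppose a surface contains a Legendrian graph that includes its boundary, is tangent to $\xi$ at the vertices, and has nonpositive twisting along every edge. Then it can be made convex relative to the graph, with the same formula.

**(C2) Defect.** For a negative region $N$ of a convex Seifert surface, let $k(N)$ be the number of arcs of $N\cap\partial\Sigma$, and put $d(N)=k(N)-\chi(N)$. If $\Gamma$ has $k$ arcs, then $tb=-k$, $rot=\chi(\Sigma_+)-\chi(\Sigma_-)$ and $\chi(\Sigma)=\chi(\Sigma_+)+\chi(\Sigma_-)-k$. The positive push-off of $\partial\Sigma$ has $sl=tb-rot$, so

$$\tfrac12\bigl(-\chi(\Sigma)-sl\bigr)=\sum_N d(N).$$

We call this number the *defect* of the convex surface. In a tight manifold $d(N)\ge0$, with equality exactly for half-discs and interior annuli.

**(C3) Changing the boundary.** A negative stabilization of $\partial\Sigma$ adds a negative half-disc. Suppose instead that a surface is convex with positively transverse boundary $T$ lying in its positive region. A modification near the boundary turns it into a convex Seifert surface for a Legendrian approximation of $T$, adding only negative half-discs (see [EV]). Any two Legendrian approximations of $T$ have a common negative stabilization [EFM].

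**(C4) Isotopy discretization** [Co, Ho2]. View convex Seifert surfaces of a Legendrian knot as surfaces in its exterior, bounded by ruling curves. Two isotopic ones are joined by a finite sequence of such surfaces in which consecutive terms are disjoint and parallel. They are also joined by a finite sequence of bypass attachments.

**(C5) Twisting bound** [Gi2, Proposition 4.17]. Let $H$ be a closed surface, and give $H\times\mathbb R$ a tight invariant contact structure with dividing set $\Gamma$. A Legendrian curve isotopic to an essential simple closed curve $\gamma\subset H$ has twisting at most $-\frac12 i(\gamma,\Gamma)$ relative to $H$. Here $i$ is the geometric intersection number.

**(C6) Quasipositive surfaces.** Up to isotopy, these are exactly the ribbons of Legendrian graphs [BI]. A strongly quasipositive transverse link bounds such a ribbon [BI, Hay]. Quasipositive surfaces are minimal [Be], and their $\pi_1$-injective subsurfaces are quasipositive [Ru]. By (C1), the positive part $\Sigma_+$ of a convex Seifert surface in a tight $S^3$ is quasipositive.

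**(C7) Adding ribbons.** Let $\Sigma$ have positively transverse boundary. Disjoint annuli and attached bands, with prescribed cores and sufficiently negative framings, can be added to $\Sigma$ as ribbons of Legendrian approximations of those cores. The boundary stays positively transverse, and $-\chi-sl$ is unchanged. If $\Sigma$ is convex as in (C3), the new parts belong to the positive region.

**(C8) Contact invariants** [HKM2, HKM3, JZ]. We use $\mathbb Z/2$ coefficients. A contact manifold with convex boundary has a class $EH$ in sutured Floer homology, natural under diffeomorphism and isotopy. It lies in the summand of the relative Spin$^c$ structure of the contact structure. It vanishes for overtwisted structures and is nonzero for the tight ball.

Gluing on a fixed contact manifold, each component of which meets the new boundary, induces a linear map taking $EH$ to $EH$. A contact submanifold of a manifold with $EH\ne0$ also has $EH\ne0$.

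An $S^1$-invariant contact structure on $S^1\times D$, with $D$ a surface, is described by the multicurve $\kappa\subset D$ over which the fibers are Legendrian. We need two results from [HKM3, §7] (see also [Ma]).

* If every component of $D\setminus\kappa$ meets $\partial D$, then $EH(\kappa)\ne0$.
* Let $D$ be a disc with boundary points $t_1,t_2,t_3,b_3,b_2,b_1$ in cyclic order, and let
$$\kappa=\{t_1b_1,t_2b_2,t_3b_3\},\quad \kappa'=\{t_1t_2,t_3b_1,b_2b_3\},\quad \kappa''=\{t_2t_3,t_1b_3,b_1b_2\}.$$
Then
$$EH(\kappa)=EH(\kappa')+EH(\kappa'').\tag{2}$$

## 3. The upper bound

**Lemma 3.1.** *We have $n(\Sigma)\le m$ if and only if, after isotopy, $\Sigma$ has a Legendrian spine with the following properties: $\xi$ is positively tangent to $\Sigma$ at the vertices, every edge has nonpositive twisting, and the total twisting is at least $-m$.*

*Proof.* Changing a positive band to a negative band inserts one full twist, which raises the surface framing by one. Given a braided surface, make all its bands positive. The result is the ribbon of a Legendrian graph with one edge through each band [BI, §2]. Restoring the negative bands gives twisting $-1$ on the corresponding edges.

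Conversely, a surface with such a spine is obtained from the ribbon of the spine by inserting at most $m$ full twists in its edges. In [BI, §2] the ribbon is braided by approximating the front of the graph by a staircase, whose vertical segments become positive bands. With a fine enough staircase, each edge contains at least $m$ bands. Insert the twists by changing the signs of bands. ∎

**Lemma 3.2.** *If a convex Seifert surface in a tight $S^3$ has defect $d$ and has $u$ interior negative regions, then $n(\Sigma)\le d+u$.*

*Proof.* In each negative region $N$ choose disjoint arcs with ends on $\Gamma$, as follows. If $N$ meets $\partial\Sigma$, choose $d(N)$ arcs cutting it into $k(N)$ half-discs. If $N$ is interior, choose $d(N)+1$ arcs cutting it into one disc.

Join these $d+u$ arcs to a spine of $\Sigma_+$. The complement of the resulting graph consists of boundary collars and $u$ discs. Delete $u$ edges to merge the discs with the collars. This leaves a spine of $\Sigma$ that has its vertices in $\Sigma_+$ and meets $\Gamma$ at most $2(d+u)$ times. Apply (C1) and Lemma 3.1. ∎

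The next lemma is the replacement argument of Iida and Suzuki [IS]. We include the proof because we need its linear form.

**Lemma 3.3.** *Let $A$ be an interior annular region of a convex Seifert surface $\Sigma$ with no contractible dividing curve. There are contact structures $\xi_1,\dots,\xi_r$, equal to $\xi$ outside an arbitrarily thin neighborhood $\nu$ of a compact subset of $\operatorname{int}\Sigma$, with the following properties.*

1. *For each $\xi_i$, the surface $\Sigma$ is convex with dividing set $\Gamma\setminus\partial A$.*
2. *In any connected contact manifold with convex boundary that contains $(\nu,\xi)$, the class $EH$ is the sum of the $r$ classes obtained by substituting the $\xi_i$ on $\nu$.*

*In particular, if $\xi$ is a tight structure on $S^3$, then so is some $\xi_i$.*

*Proof.* We may trade isotopies of $\Sigma$ supported in $\nu$ for isotopies of $\xi$. The two signs are symmetric, so let $A$ be negative.

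First suppose that each region adjacent to $A$ has a piece of $\Gamma\setminus\partial A$ in its boundary. The characteristic foliation can exit through that piece. By flexibility we can therefore realize the core of $A$, and a parallel curve on each side of $A$, as circles of singularities. A neighborhood of a slightly larger annulus is then modeled on

$$\ker(\sin s\,dx+\cos s\,dz),\qquad x\in S^1,\quad -\varepsilon\le s\le 2\pi+\varepsilon,\quad \Sigma=\{z=0\}.$$

This is an invariant solid torus $S^1\times D$ with multicurve $\kappa=\{\sin s=0\}$. The surface lies over a diameter crossing all three chords.

Replace $\kappa$ by $\kappa'$ or $\kappa''$, drawn so as to cross the diameter once, transversely, at the same point $o$. Choose the two new contact structures to agree with each other near the diameter. The new foliation on the annulus flows outward from the single circle over $o$. Hence the foliation on $\Sigma$ is divided by $\Gamma\setminus\partial A$, which proves (1). Property (2) follows from relation (2) and linearity of the gluing map.

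Otherwise some adjacent region $W$ has $\partial W\subset\partial A$. Since $\Sigma$ has no closed component, $\partial W$ is a single curve, and the region $W'$ on the other side of $A$ has a further piece of $\Gamma$ in its boundary. The region $W$ has positive genus. Fold along a nonseparating curve in $W$ to create an annular region $A_1$. The first case now applies to $A$. Removing $A$ merges $W\setminus A_1$ with $W'$, and the first case then applies to $A_1$.

For the last assertion, apply property (2) to $S^3$ minus a Darboux ball. ∎

**Proof of the inequality in Theorem A.** Take a transverse representative of $\partial\Sigma$ with maximal self-linking number, and a sufficiently stabilized Legendrian approximation. Make $\Sigma$ convex. Its defect is $\delta(\Sigma)$.

Use Lemma 3.3 to remove all interior negative annuli, keeping the contact structure tight. The defect does not change. Each remaining interior negative region has $d(N)\ge1$, so there are at most $\delta(\Sigma)$ of them. Lemma 3.2 gives $n(\Sigma)\le2\delta(\Sigma)$. ∎

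## 4. A surface with δ = 1 and n = 2

Let $B$ be the right-handed trefoil, and let $F_\theta$, $\theta\in\mathbb R/\mathbb Z$, be the pages of its open book. Each page is a quasipositive one-holed torus. We fix the following notation.

* $H=F_0\cup F_{1/2}$ is the genus two Heegaard surface, oriented like $F_0$.
* $P=F_{1/2}$ carries the orientation of $H$, which is opposite to its orientation as a page.
* $A_0\subset\operatorname{int}F_0$ is a nonseparating annulus, and $\Sigma_0=H\setminus\operatorname{int}A_0$.
* $Q=F_0\setminus\operatorname{int}A_0$, so that $\Sigma_0=P\cup_BQ$.
* $F$ and $F'$ are $F_{1/4}$ and $F_{3/4}$ with boundary collars removed, oriented as pages.

Our surface is

$$\Theta=\Sigma_0\sqcup F\sqcup F'.$$

**Proposition 4.1.** *None of the following surfaces is quasipositive:*

* *(a) $\Sigma_0$;*
* *(b) $P\sqcup F$;*
* *(c) $A_\gamma\sqcup F\sqcup F'$, where $A_\gamma\subset H$ is an annular neighborhood of a simple closed curve $\gamma$ with $i(\gamma,B)>0$.*

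*Proof.* The surfaces in (a) and (b) have $\chi=-2$, and their boundaries bound annuli. So they are not minimal.

Suppose the surface in (c) is quasipositive. Choose a tight structure $\xi$ for which its three components are ribbons. Let $U,U'$ be thin standard neighborhoods of the Legendrian spines of $F,F'$. Their complement is $W\cong H\times[0,1]$, with $\partial U=H\times0$. Both ends of $W$ have dividing set $B$. Because $F$ and $F'$ are both oriented as pages, the signs of the regions agree when all levels of $W$ are oriented alike.

The curve $\gamma$ is Legendrian in $W$ with twisting zero. We will show that $\xi|_W$ is isotopic to the invariant structure, which contradicts (C5).

*Step 1: two vertical annuli.* Choose disjoint convex meridian discs $D_1,D_2$ cutting $U$ into a ball, whose Legendrian boundaries $m_i$ each meet $B$ twice. Make the annuli $C_i=m_i\times[0,1]$ convex with Legendrian boundary.

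The dividing set of $C_i$ consists of two spanning arcs. Otherwise its core could be realized with twisting zero, giving an unknot with $tb=0$. Thus $\Delta_i=D_i\cup C_i$ is a convex disc with one dividing arc.

Cutting $W$ along $C_1\cup C_2$ gives $S\times[0,1]$, where $S$ is a four-holed sphere. Change the product structure near its four sides so that the dividing arcs on those sides become vertical. The dividing arcs on $S\times1$ then differ from those on $S\times0$ by Dehn twists about the four boundary circles. Since the two ends of $W$ have isotopic dividing sets, the exponents are

$$k_1,\ -k_1,\ k_2,\ -k_2,$$

where $k_i$ measures the spiraling of the arcs on $C_i$.

*Step 2: $k_1=k_2=0$.* Cut the handlebody $U\cup W$ along $\Delta_1\cup\Delta_2$ to get a tight ball. Glue one copy of $\Delta_1$ to one copy of $\Delta_2$, matching the subdiscs $D_i$ and the dividing arcs. Flexibility lets us match the characteristic foliations as well.

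The result is a tight ball with a contact one-handle attached, so it is a standard Legendrian neighborhood $V^*$. In the same way, $U$ becomes a concentric standard Legendrian neighborhood $U^*\subset V^*$. The two unglued boundary circles of $S$ now bound discs, so twists about them have no effect. Hence the dividing longitudes of $U^*$ and $V^*$ differ by $\pm k_1\pm k_2$ meridians. All four choices of sign occur, according to which copies were glued.

The core of $U^*$ cannot have greater twisting than the core of $V^*$. To see this, embed $V^*$ as a neighborhood of the unknot with $tb=-1$ and apply Bennequin's inequality. Therefore $\pm k_1\pm k_2\le0$ for all choices of sign, and $k_1=k_2=0$.

*Step 3: uniqueness.* Three of the four arcs of $B\cap S$ cut $S$ into a disc. Push them off $B$ and take their products with $[0,1]$. After edge rounding, the boundary of each of these three discs meets the dividing set twice, so each disc has a single dividing arc. The three discs cut $S\times[0,1]$ into a ball.

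By flexibility and uniqueness of the tight structure on a ball, these data determine $\xi|_W$. The invariant structure is tight and has the same data. ∎

**Proposition 4.2.** *We have $\delta(\Theta)=1$ and $n(\Theta)=2$. Moreover, suppose $\Theta$ is convex with defect $1$ in a tight $S^3$. Then it has an interior negative region isotopic either to $P$ or to $P$ minus a nonseparating annulus.*

*Proof.* Parallel copies of a Legendrian ribbon form a Legendrian ribbon, so $A_0\sqcup F\sqcup F'$ is quasipositive by (C6). This holds for either orientation of $A_0$, since a thin annulus can be turned over about its core. One of these orientations has boundary $\partial\Theta$. Hence $SL(\partial\Theta)=2$. Since $\chi(\Theta)=-4$, we get $\delta(\Theta)=1$, and $n(\Theta)\le2$ by §3.

Suppose $n(\Theta)\le1$. Then cutting $\Theta$ along some arc $c$ gives a quasipositive surface. By (a), $c\subset\Sigma_0$. Let $Y$ be a regular neighborhood of $A_0\cup c$ in $H$. It is a pair of pants or a one-holed torus.

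By (c) and (C6), $B$ can be isotoped off $\partial Y$. An essential separating curve in $Y$ is boundary-parallel, so $B$ can be isotoped off $Y$. The side of $B$ not containing $Y$ is then a copy of $P$ in $\Sigma_0\setminus c$. This contradicts (b), so $n(\Theta)=2$.

Now let $\Theta$ be convex with defect $1$, and let $N$ be its unique negative region with $d(N)=1$. Remove all interior negative annuli by Lemma 3.3. This does not affect $N$. If $N$ met the boundary, Lemma 3.2 would give $n(\Theta)\le1$. So $N$ is interior and $\chi(N)=-1$.

The surface $\Theta\setminus\operatorname{int}N$ is isotopic to $\Theta_+$, so it is quasipositive. As before, (a) gives $N\subset\Sigma_0$, and (c) lets us isotope $N$ off $B$. By (b), $N$ does not lie in $Q$. Thus $N$ is an essential subsurface of $P$ with $\chi(N)=\chi(P)$, which proves the claim. ∎

## 5. Making a Seifert surface unique

Let $M(\Sigma)$ be the sutured complement of $\Sigma$. Its boundary is divided by the sutures into two copies $R_\pm$ of $\Sigma$. A *horizontal surface* is a properly embedded oriented surface with no closed components whose oriented boundary is isotopic to the sutures.

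Call $\Sigma$ *rigid* if $M(\Sigma)$ is irreducible and, for every horizontal surface $S$ with $\chi(S)\ge\chi(\Sigma)$, each component of $S$ is parallel to a component of $R_+$ or $R_-$. It suffices to check this for surfaces of maximal $\chi$, and those are incompressible.

A rigid surface has taut complement, so it is minimal [Ga] and its boundary is non-split. It is also the *unique* minimal Seifert surface up to isotopy in the link exterior. Indeed, if there were another, there would be a non-isotopic one disjoint from it [ST, Kak].

**Proposition 5.1.** *Let $\Sigma$ be a Seifert surface with no disc or annulus components. There is a link $\Lambda\subset S^3\setminus\Sigma$ with the following properties.*

1. *For all sufficiently negative framings, the union $\Sigma_1$ of $\Sigma$ with thin annuli along $\Lambda$ is rigid.*
2. *One can attach bands to $\Sigma_1$, one at a time and with any framings compatible with the orientation, to obtain a rigid surface with connected boundary. Each band is tied in a figure-eight knot inside a ball that meets the surface only in that band, and these balls are disjoint.*

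*Proof of (1).* Put $M=M(\Sigma)$ and $Y=\partial M$. Every component of $Y$ has genus at least two. By Myers [My], there is a link $\lambda\subset M$, with as many components as we wish, whose exterior is irreducible and boundary-irreducible.

Take a collar $Y\times[0,2]$ disjoint from $\lambda$, with $Y\times0=\partial M$. In each component of $Y\times1$ choose an essential curve whose distance from every suture in the curve graph exceeds $|\chi(\Sigma)|+3$. This is possible because curve graphs have infinite diameter. Let $\alpha$ be the union of these curves, and put $\Lambda=\lambda\cup\alpha$.

The exterior $M_1$ of $\Lambda$ in $M$ is irreducible and boundary-irreducible. By the characteristic submanifold theorem, only finitely many slopes on each torus of $\partial M_1$ bound essential annuli. Choose the framings to avoid these slopes.

*Claim.* Let $S\subset M_1$ be connected and incompressible, with $\chi(S)\ge\chi(\Sigma)$ and with nonempty boundary consisting of sutures on $Y$. Then $S$ is parallel to a component of $R_\pm$.

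We argue as in Hartshorn [Har]. Isotope $S$ to meet $Y\times1$ only in essential curves. These are disjoint from $\alpha$. If there are any, some component $S'$ of $S\cap(Y\times[0,1])$ meets both ends of the product. It is incompressible there, and $\chi(S')\ge\chi(S)$.

Boundary-compress $S'$ repeatedly, always keeping a component that meets both ends. After at most $|\chi(\Sigma)|$ steps we reach a vertical annulus. Each step replaces the curves at one end by curves disjoint from them. So a component of $\alpha$ is within distance $|\chi(\Sigma)|+2$ of a suture, a contradiction. Hence $S\subset Y\times[0,1)$, and $S$ is parallel into $Y$ by [Wa]. This proves the claim.

It follows that a surface in $M_1$ without closed components, bounded by the sutures on $Y$, has $\chi\le\chi(\Sigma)$. Equality forces its components to be parallel to components of $R_\pm$.

Now let $S$ be a horizontal surface for $\Sigma_1$ of maximal $\chi$. Each torus of $\partial M_1$ carries two oppositely oriented sutures. Cap them off with an annulus, and discard closed components. None of these is a sphere, since $S$ has no discs. The resulting surface $\widehat S$ has $\chi(\widehat S)\ge\chi(S)\ge\chi(\Sigma)$, so its components are parallel into $Y$.

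If $\widehat S$ contained a capping annulus, the parallelism would give an essential annulus from $Y$ to a torus, with an excluded slope. Thus $\widehat S\subset S$, and the remaining components of $S$ are annuli. By the choice of slopes they are boundary-parallel. This proves (1). ∎

For part (2) we use the following lemma.

**Lemma 5.2.** *Let $\Sigma$ be rigid. Let $\omega\subset M=M(\Sigma)$ be an arc with ends on the sutures that is not homotopic into $\partial M$ relative to its ends. Tie a local figure-eight knot in $\omega$ and attach a band along it, compatibly with the orientation. The resulting surface $\Sigma'$ is rigid.*

*Proof.* The manifold $M'=M(\Sigma')$ is the exterior of the knotted arc in $M$, and it is irreducible. Let $\mu\subset\partial M'$ be a meridian of the arc. It bounds no disc in $M'$, since otherwise a sphere in $M$ would meet the arc once.

The local knot gives a figure-eight exterior $E\subset\operatorname{int}M'$ and an annulus $C$ from $\mu$ to a meridian on $\partial E$. Since $\mu$ bounds no disc, $\partial E$ is incompressible.

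Let $S\subset M'$ be horizontal of maximal $\chi$, and let it meet $\partial E$ minimally. If $S$ meets $E$, then $\chi(S\cap E)<0$, because $E$ has no essential disc or annulus. The curves $S\cap\partial E$ sum to zero in $H_1(\partial E)$, because $S$ is homologous to $R_+$. Replacing $S\cap E$ by annuli, and discarding closed components, would increase $\chi$. So $S$ misses $E$.

We may now assume that $S\cap C$ consists of one arc and $k$ circles parallel to $\mu$. The arc cuts off a disc from $C$, which meets $\partial M'$ in $R_+$, say. Boundary-compress along this disc. We obtain a horizontal surface $S_1\subset M$ that misses the knotted arc, with $\chi(S_1)=\chi(S)+1\ge\chi(\Sigma)$.

Compress $S_1$ in $M$ along the $k$ circles. This creates at most $k$ closed components. If $s$ of them are spheres, rigidity of $\Sigma$ gives

$$\chi(\Sigma)\ge\chi(S_1)+2k-2s.$$

Hence $s=k$. Suppose $k>0$. At least one of the $2k$ capping discs lies on a component with boundary, so some sphere contains exactly one capping disc. The rest of that sphere shows that $\mu$ bounds a disc in $M'$, which is impossible. Thus $k=0$.

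By rigidity, each component of $S_1$ is parallel in $M$ to a component of $R_\pm$. Both ends of the knotted arc lie on the $R_-$ side of $\partial S_1$. A product region containing one end would contain the whole arc, and $\omega$ would be homotopic into $\partial M$. So all the product regions miss the arc, and the components of $S_1$ adjacent to its ends are parallel to $R_+$. Undoing the boundary compression joins their product regions along the band. Hence $S$ has the required form. ∎

*Proof of Proposition 5.1(2).* First attach bands to make the boundary of each component connected. For a component $\Sigma^i$ of the current surface, the corresponding component of $\partial M$ has first Betti number $2b_1(\Sigma^i)$. These numbers are bounded independently of $\lambda$, whereas $b_1(M)$ is at least the number of components of $\lambda$.

Take $\lambda$ with enough components. Then no component of $\partial M$ carries all of $H_1(M)$, so arcs satisfying Lemma 5.2 exist. They can be chosen to miss the balls used for earlier bands, since loops outside those balls generate $H_1(M)$.

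Next join different components by bands until the surface is connected. These arcs satisfy the hypothesis of Lemma 5.2 automatically. ∎

**End of the proof of Theorem A.** Both $\delta$ and $n$ are superadditive when a Seifert surface is divided into unions of components. For $\delta$, this holds because boundaries of disjoint surfaces have linking number zero. For $n$, it holds because components of a braided surface are braided. Consequently both are additive under split union.

For $(d,m)=(0,0)$ take the trefoil. Otherwise, note that the genus one surface of the word $\sigma_1\sigma_1\sigma_1^{-1}$ bounds the unknot and has $\delta=n=1$. Let $\Sigma$ be the split union of $2d-m$ copies of this surface and $m-d$ copies of $\Theta$. By Proposition 4.2, $\delta(\Sigma)=d$ and $n(\Sigma)=m$.

Apply Proposition 5.1(1). Adding annuli cannot decrease either invariant. With sufficiently negative framings it does not increase them, by (C7) and Lemma 3.1. So $\partial\Sigma_1$ is a non-split link whose unique minimal Seifert surface has invariants $(d,m)$. ∎

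## 6. Proof of Theorem C

### The obstruction

Let $K\subset(S^3,\xi_{\rm std})$ be a Legendrian knot with $tb<0$ and $tb-rot=2g(K)-1$. Let $S$ be a convex minimal Seifert surface in its exterior $X$. By (C2), the negative regions of $S$ are half-discs and interior annuli.

Apply Lemma 3.3 to all of these annuli, keeping every term. We get a list $\xi_1,\dots,\xi_r$ of contact structures on $X$, which we call a *resolution* of $S$. For each of them, the negative regions of $S$ are half-discs only. Cutting $X$ along $S$ and rounding edges therefore gives a contact structure on the sutured manifold $M(S)$. Put

$$I(S)=\sum_i EH\bigl(\xi_i|_{M(S)}\bigr).$$

Let $w(S)$ be the number of Spin$^c$ summands in which $I(S)$ has a nonzero component.

**Lemma 6.1.** *The number $w(S)$ depends only on the smooth isotopy class of $S$ in $X$.*

*Proof.* By (C4), it suffices to compare disjoint parallel convex surfaces $S,S'$ with arbitrary resolutions, supported in disjoint neighborhoods. Taking $S'$ to be a translate of $S$ also shows independence of the resolution.

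Write $X=\Pi\cup M^*$, where $\Pi$ is the product region between $S$ and $S'$. Let $\xi_{ij}$ be the result of making the $i$-th substitution near $S$ and the $j$-th near $S'$. By Lemma 3.3(2),

$$I(S)=\sum_{i,j}EH\bigl(\xi_{ij}|_{M^*\cup_{S'}\Pi}\bigr),\qquad I(S')=\sum_{i,j}EH\bigl(\xi_{ij}|_{\Pi\cup_SM^*}\bigr).$$

If $\xi_{ij}|_\Pi$ is overtwisted, both $(i,j)$ terms vanish. Otherwise $\xi_{ij}|_\Pi$ is an invariant collar, because a product sutured handlebody carries only one tight structure. After collapsing this collar, both terms equal $EH(\xi_{ij}|_{M^*})$. Thus a diffeomorphism $M(S)\to M(S')$ carries $I(S)$ to $I(S')$. ∎

If $S$ comes from a Legendrian ribbon by (C3), it has no closed dividing curves. Then $I(S)$ is a single contact class, so $w(S)\le1$. We now construct a knot whose unique minimal Seifert surface has $w=2$.

### The example

The circle action $(z_1,z_2)\mapsto(e^{it}z_1,e^{-it}z_2)$ is free and preserves $\xi_{\rm std}$. Its orbit space is $S^2$. The orbits over the equator are Legendrian, and those over the two open hemispheres are transverse with opposite signs.

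Choose an embedded zigzag arc $\zeta\subset S^2$ that crosses the equator transversely at three successive points $x_1,x_2,x_3$. Choose equatorial points $q_1$ between $x_1$ and $x_2$, and $q_2$ between $x_2$ and $x_3$. Let $Z$ be the annulus over $\zeta$, oriented so that its boundary is positively transverse. The circles over $x_1$ and $x_3$ repel its characteristic foliation, and the circle over $x_2$ attracts it. So $Z$ is convex with exactly one negative region, an interior annulus.

Add to $Z$ thin ribbons of the Legendrian orbits over $q_1$ and $q_2$. Attach bands to obtain a surface with connected boundary, and then apply Proposition 5.1. Make all these additions as in (C7).

The result is a rigid convex surface $S$, bounded by a transverse knot $T$ with $sl(T)=-\chi(S)=2g(T)-1$. Its only negative region is the annulus in $Z$. Pass to Legendrian boundary by (C3).

Let $D\subset S^2$ be a thin disc around the part of $\zeta$ containing $x_1,x_2,x_3$. The equator meets $D$ in the three chords $\kappa$. With a suitable labeling, its arcs outside $D$ are

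$$t_1t_2\ni q_1,\qquad b_2b_3\ni q_2,\qquad t_3b_1.$$

Replacing $\kappa$ by $\kappa'$ and $\kappa''$, as in Lemma 3.3, gives a resolution $\xi',\xi''$ of $S$. Both structures are invariant on all of $S^3$.

*Both terms of $I(S)$ are nonzero.* The multicurve of $\xi'$ on $S^2$ consists of three circles, passing through $q_1$, $o$ and $q_2$ respectively. The multicurve of $\xi''$ is a single circle through all three points.

Delete small discs about these three points. On the remaining pair of pants both multicurves consist only of arcs. By (C8), both structures have nonzero $EH$ over this pair of pants. The three deleted orbits lie on $S$, so $M(S)$ is a contact submanifold of that circle bundle. Hence $EH(\xi'|_{M(S)})$ and $EH(\xi''|_{M(S)})$ are nonzero.

*The two terms lie in different summands.* The diameter $\zeta\cap D$ divides $D$ into halves $D^\pm$. The structures $\xi'$ and $\xi''$ differ only inside the two solid tori over these halves. The cores of these solid tori are the push-offs $\ell^\pm$ of the core $\ell$ of $Z$.

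On $D^+$ the two multicurves are $\{t_1t_2,t_3o\}$ and $\{t_2t_3,t_1o\}$. Their Euler numbers $\chi_+-\chi_-$ are $1$ and $-1$, up to a common sign. On $D^-$ the two values are interchanged. So the relative Euler classes on $M(S)$ differ by the Poincaré dual of

$$\pm2\bigl([\ell^+]-[\ell^-]\bigr)\in H_1(M(S)).$$

The surface $S$ is built from $Z$ using handles of index zero and one, so $[\ell]\ne0$ in $H_1(S)$. Since $\partial S$ is connected, some curve $y\subset S$ has $\ell\cdot y\ne0$. Then $lk(\ell^+,y)-lk(\ell^-,y)=\pm\,\ell\cdot y\ne0$. Thus the Euler classes differ, and so do the Spin$^c$ structures.

We conclude that $w(S)=2$.

Suppose $T$ bounded a Legendrian ribbon. By (C3), the ribbon and $S$ would give convex Seifert surfaces for a common Legendrian approximation of $T$. The ribbon is minimal, so by rigidity these two surfaces would be isotopic. One has $w\le1$ and the other has $w=2$, contradicting Lemma 6.1. The last assertion of Theorem C follows from (C6). ∎

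## 7. Proof of Theorem B

Apply Proposition 5.1 to $\Theta$, adding annuli and bands as in (C7). We get a rigid surface $\Sigma\supset\Theta$ with connected boundary and $\delta(\Sigma)\le1$. It contains $\Sigma_0$ as a $\pi_1$-injective subsurface, so it is not quasipositive. Theorem A gives $\delta(\Sigma)=1$ and $n(\Sigma)\in\{1,2\}$. We must exclude $n(\Sigma)=1$.

Call a dividing set on $\Sigma$ *locked* if both of the following hold:

* each of its arcs cuts off a negative half-disc;
* $B$ is the only isotopy class that occurs an odd number of times among its closed curves.

In a tight manifold, the negative regions of a locked dividing set are half-discs, interior annuli, and one region $N$ isotopic to $P$ or to $P$ minus a nonseparating annulus. Conversely, a dividing set with these negative regions is locked.

**Lemma 7.1.** *In a tight $S^3$, attaching a bypass to $\Sigma$ takes a locked dividing set to a locked dividing set.*

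*Proof.* The attaching arc consists of a negative segment $\sigma$ and a positive segment $\tau$. The effect on $\Sigma_-$ is to cut along $\sigma$ and then attach a one-handle along $\tau$. The effect on $\Sigma_+$ has the same description with the roles of $\sigma$ and $\tau$ exchanged.

*Step 1: the harmless cases.* Suppose that cutting a region along one of the two segments produces a disc missing $\partial\Sigma$. By tightness, the handle has a foot on this disc. If it has one foot there, the disc is absorbed into another region. If it has two, the disc becomes an annulus. So the dividing set changes only by isotopy and by adding or deleting pairs of parallel curves, and it stays locked.

In the remaining case, $\sigma$ is an essential arc of $N$, and $\tau$ is an essential arc of a positive region that is not an annulus. Then $B$ occurs exactly once in the dividing set, and the two segments meet on it. We show that no such bypass exists.

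*Step 2: rotation.* We use bypass rotation [HKM1, Lemma 5.1]. Suppose a bypass is attached along $\sigma\cup\tau$. Let $\tau'$ be another arc in the same region from the middle point to $\Gamma$, with interior disjoint from $\tau$. If $\tau'$ starts on a specified side of $\tau$, there is also a bypass along $\sigma\cup\tau'$. Call this side the *right*. The same statement holds for the other segment.

If $\tau$ ends on a boundary component of its region other than $B$, rotate it to the arc that follows $\tau$, encircles that component, and returns to $B$. This arc is essential, since the region is not an annulus. Treat $\sigma$ in the same way. The attaching arc now meets the dividing set only in $B$.

Apply Lemma 3.3 to $\Sigma$ minus a disc neighborhood of the attaching arc, and remove all the other closed dividing curves in parallel pairs. The bypass is unaffected, and the contact structure remains tight. After this, $\Sigma_-$ consists of $P$ and half-discs. We may assume that $Q$, $F$ and $F'$ lie in $\Sigma_+$.

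*Step 3: a contradiction.* Let $f\subset Q$ be an essential arc from $B$ to $B$ that starts at the middle point of the attaching arc and ends next to the far endpoint of $\sigma$. We may choose on which side of that endpoint it ends. After enough Dehn twists about $B$, the arc $f$ lies to the right of $\tau$ in $\Sigma_+$.

By [HKM1, Lemma 5.2], there is a sequence of arcs from $\tau$ to $f$ in which each lies to the right of its predecessor and has interior disjoint from it. Endpoints on $\partial\Sigma$ can be slid onto dividing arcs. Repeated rotation gives a bypass along $\sigma\cup f$.

Attaching this bypass opens a positive channel through $P$ along $\sigma$, and adds a negative handle along one side of $f$. Choose the far end of $f$ so that the handle lands on that same side of the channel. Then $\sigma\cup f$ closes up to a simple closed curve $\gamma$ in the new positive region.

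The arc $\sigma$ is essential in $F_{1/2}$ and $f$ is essential in $F_0$, so $i(\gamma,B)=2$ in $H$. The new positive region also contains $F$ and $F'$. By (C6), $A_\gamma\sqcup F\sqcup F'$ is quasipositive. This contradicts Proposition 4.1(c). ∎

**Lemma 7.2.** *Suppose $\Sigma$ is convex with defect $1$ and boundary $K$ in a tight $S^3$. Then some iterated negative stabilization of $K$ bounds a convex copy of $\Sigma$ with locked dividing set.*

*Proof.* The $j$-th knotted band determines a figure-eight exterior $E_j$ disjoint from $\Sigma$. The figure-eight knot is uniformly thick [CM]: every solid torus representing it thickens to a standard neighborhood of a Legendrian representative with maximal $tb$. Apply this to $S^3\setminus\operatorname{int}E_j$. A Legendrian meridian on the boundary of the thickened solid torus is an unknot $\mu_j\subset E_j$ with $tb=-1$. The curves $\mu_j$ bound disjoint discs $D_j$, each meeting $\Sigma$ in a cocore of the corresponding band.

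Make $D_j$ convex, with standard meridian discs around its two intersection points $p_1,p_2$ with $K$. In an invariant neighborhood of $D_j$, the knot is then $\{p_1,p_2\}\times[-1,1]$. Since $tb(\mu_j)=-1$, the dividing set of $D_j$ is a single arc, and it passes through $p_1$ and $p_2$.

Realize a Legendrian arc $e_j\subset D_j$ from $p_1$ to $p_2$ that meets this dividing arc only at its ends. The strip $e_j\times[-1,1]$ is tangent to $\xi$ only along its two edges on $K$. So the twisting along $e_j$ relative to the strip is $-\frac12$.

An arc joining two marked points of a disc is unique up to isotopy. We can therefore isotope $\Sigma$, fixing $K$, so that it contains all these strips. Negatively stabilize each edge of $K$ in the graph $K\cup\bigcup e_j$ until its twisting is negative. By (C1), we can make $\Sigma$ convex with each $e_j$ meeting $\Gamma$ exactly once. The defect is still $1$.

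Cut $\Sigma$ along the $e_j$ and realize the new boundary as Legendrian. Each cut meets $\Sigma_-$ in one arc from $\partial\Sigma$ to $\Gamma$. It raises both $\sum k(N)$ and $\chi(\Sigma_-)$ by one, so it preserves the defect.

The cut surface is the union of $\Theta$ and some annuli. Since $\delta(\Theta)=1$, the part $\Theta$ has defect exactly $1$. By Proposition 4.2, it has an interior negative region isotopic to $P$ or to $P$ minus a nonseparating annulus. This is also a region of $\Sigma$, and it accounts for the entire defect. All other negative regions of $\Sigma$ are therefore half-discs or interior annuli, so the dividing set is locked. ∎

**End of the proof.** Suppose $n(\Sigma)=1$. By Lemma 3.1, $\Sigma$ has a Legendrian spine with twisting $-1$ on one edge and $0$ on the others. Extend $\Sigma$ to a closed surface and make that surface convex relative to the spine. Then realize the boundary of a thin neighborhood of the spine as Legendrian. By (C1), this makes $\Sigma$ a convex Seifert surface of defect $1$ whose dividing set consists of two parallel arcs.

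By (C3), every iterated negative stabilization of its boundary bounds a convex copy of $\Sigma$ with no closed dividing curves. By Lemma 7.2, one such stabilization also bounds a convex copy with locked dividing set. The two copies are isotopic because $\Sigma$ is rigid. By (C4) and Lemma 7.1, the first copy is locked too. This is impossible, since a locked dividing set contains a closed curve.

Hence $n(\Sigma)=2$. Since $\Sigma$ is the unique minimal Seifert surface of its boundary, that knot has $\delta=1$ and $n=2$. By (1), a braided surface of larger genus for this knot has at least $\delta+1=2$ negative bands as well. This proves Theorem B. ∎
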